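\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Wilson fermions in curved domains]
{Wilson fermions in curved domains\\ converge to the MIT bag model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We restrict the Wilson--Dirac operator to the sites of a cubic lattice that lie in a smooth bounded domain of $\RR^n$. We prove that, as the lattice spacing tends to zero, it converges in the norm resolvent sense to the Dirac operator with the MIT bag boundary condition. This holds for every smooth domain if $n=2,3$. In higher dimensions it holds if almost no normal is parallel to a lattice vector, for instance for balls. Consequently, for a large negative mass the edge modes of the flat lattice reproduce the intrinsic Dirac spectrum of the curved boundary, as expected in the theory of curved domain-wall fermions.
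\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and main results}

A standard way to obtain chiral fermions on a lattice is to give a Wilson--Dirac operator a negative mass and to cut the lattice open. Massless modes then appear along the cut \cite{K92,Sh93}. If the cut is a coordinate hyperplane, the boundary condition that emerges in the continuum is well understood \cite{Si94,L06}. It is the one known in spectral theory as the MIT bag, or infinite mass, condition.

Recent proposals use \emph{curved} boundaries cut out of a flat cubic lattice \cite{AF22,AFK24,K24,KS24}. The expectation is that the staircase shape of the cut is forgotten in the continuum limit, so that the edge modes feel the metric and the spin connection of the smooth boundary. Aoki, Fukaya and Kan \cite{AFK24} support this for a three-dimensional ball by numerical computations.

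The rigorous results we know of do not cover this situation. On the whole lattice, norm resolvent convergence of discrete Dirac operators is studied in \cite{CGJ22,N24}, and lattice and continuum indices on tori are compared in \cite{AFF24}. A domain wall of finite height is a bounded perturbation of such operators, whereas a cut is not. In the continuum, the MIT bag operator is a limit of Dirac operators with a large exterior mass \cite{ALMR19,MOP20}; see \cite{BKMP26} for non-smooth domains. There, however, the boundary is resolved exactly.

The difficulty on the lattice is real. The staircase has only the normals $\pm e_j$, and its area does not converge to the area of the boundary. It creates a quasi-periodic boundary layer of amplitude one. The Dirac operator has a continuous family of self-adjoint local boundary conditions, and the layer must select one of them. On the honeycomb lattice the outcome does depend on how the lattice is terminated \cite{AB08}.

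Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded smooth domain with boundary $\Sigma$ and outer unit normal $\nu$. Let $H_{m,h}$ be the Wilson--Dirac operator with mass $m$ and spacing $h$ on the sites in $\Omega$, and let $A_m$ be the MIT bag operator; see Subsection~\ref{ss-def}. A direction is called \emph{rational} if it is parallel to a non-zero vector of $\ZZ^n$, and \emph{irrational} otherwise. Suppose that $n\in\{2,3\}$, or that
\begin{equation}\label{generic}
\nu(s)\text{ is irrational for almost every } s\in\Sigma .
\end{equation}
We prove the following for every mass, every positive Wilson parameter and every position of the lattice.
\begin{itemize}
\item[(A)] As $h\to0$, the operator $H_{m,h}$ converges to $A_m$ in the norm resolvent sense. In particular, the eigenvalues converge with their multiplicities and there are no spurious modes.
\item[(B)] The same holds in a continuous background gauge field.
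\item[(C)] If $h\to0$ and then $m\to-\infty$, the eigenvalues of $H_{m,h}^2$ converge to those of the square of the intrinsic Dirac operator on $\Sigma$.
\end{itemize}
To our knowledge, (A) was not known for any curved domain. Condition \eqref{generic} holds if $\Sigma$ is real-analytic or strictly convex. By Fubini's theorem it also holds for any smooth domain after almost every rotation. We do not know whether it can be dropped for $n\ge4$. We obtain no rate of convergence, and we do not treat masses of order $1/h$.

The method has points in common with the work of Holzmann, Ourmi\`eres-Bonafos and Pankrashkin \cite{HOP18} on Lorentz scalar shell interactions. They square the Dirac operator. The scalar interaction then shows up as the squared jump across the shell, and the boundary layer reduces to a one-dimensional transversal problem. The Wilson term is a Lorentz scalar as well, and it produces the squared jumps across all links. Here the square is used twice. It gives the estimates in the layer. It also solves the transversal problem: that problem cannot be computed explicitly, but the fact that the square is a \emph{scalar} operator forces its solutions to satisfy the MIT bag condition at infinity, whatever the slope of the staircase.

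Several tools are borrowed. The Liouville argument in Lemma~\ref{lem-chain} is classical in Wiener--Hopf theory. Oscillating test functions and the distinction between rational and irrational normals come from homogenization, cf.~\cite{GM12}. The use of a quadratic flux in Subsection~\ref{ss-low} was suggested by the theory of discrete fermions in the Ising model \cite{CS12}.

Section~\ref{sec-op} states the results precisely and derives the estimates that follow from the square. Section~\ref{sec-1d} treats the transversal problem. Section~\ref{sec-lim} contains the passage to the limit.

\subsection{Notations}

Let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting Hermitian $N\times N$ matrices with square $I$, and put $B_j:=-\rmi\beta\alpha_j$. The $B_j$ are Hermitian, have square $I$, and anticommute with each other and with $\beta$. Moreover $\beta B_j=-\rmi\alpha_j$. We write $B\cdot x=\sum_jB_jx_j$. For a unit vector $\kappa$, the matrix $\Pi(\kappa):=\frac12(I-B\cdot\kappa)$ is an orthogonal projector of rank $N/2$.

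We denote by $\sigma$ the surface measure on $\Sigma$, by $d$ the signed distance to $\Sigma$ (positive in $\Omega$), and by $\pi$ the nearest point projection onto $\Sigma$. Both $d$ and $\pi$ are smooth near $\Sigma$, where $\nabla d=\kappa\circ\pi$ with the inner normal $\kappa(s):=-\nu(s)$. Functions on subsets are extended by zero. For $k\in\RR^n$ we set $|k|_*:=\dist(k,2\pi\ZZ^n)$. The letters $c,C$ denote positive constants independent of $h$.

\section{The lattice operator and its square}\label{sec-op}

\subsection{Definition of the operators}\label{ss-def}

For $m\in\RR$, the MIT bag operator in $L^2(\Omega,\CC^N)$ is
\begin{gather*}
A_mu=(-\rmi\alpha\cdot\nabla+m\beta)u=\beta(B\cdot\nabla+m)u,\\
\dom A_m=\{u\in H^1(\Omega,\CC^N):\ (B\cdot\nu)u=u\text{ on }\Sigma\}.
\end{gather*}
The boundary condition is local and elliptic. Hence $A_m$ is self-adjoint with compact resolvent, and its eigenfunctions are smooth up to the boundary \cite{BB12,MOP20}. In particular, $\dom A_m\cap C^\infty(\overline\Omega)$ is a core.

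Fix a Wilson parameter $r>0$. For $h\in(0,1]$ let $Z_h$ be an arbitrary translate of $h\ZZ^n$, and let $\Omega_h:=\Omega\cap Z_h$. We equip $\ell^2(Z_h,\CC^N)$ with the norm $\|u\|^2=h^n\sum_x|u(x)|^2$. With the shifts $S_ju(x):=u(x+he_j)$, put
\[
Q_h:=\frac1{2h}\sum_{j=1}^n\Big(B_j(S_j-S_j^{-1})+r(2-S_j-S_j^{-1})\Big).
\]
The Wilson--Dirac operator in $\Omega$ is the self-adjoint operator
\[
H_{m,h}u:=\one_{\Omega_h}\,\beta(Q_h+m)u,\qquad u\in\ell^2(\Omega_h,\CC^N).
\]
Let $J_h:\ell^2(Z_h,\CC^N)\to L^2(\RR^n,\CC^N)$ be the isometry that gives $J_hu$ the value $u(x)$ on the cube $x+[0,h)^n$. For $z\in\CC\setminus\RR$ we compare the following operators in $L^2(\RR^n,\CC^N)$:
\[
R_h(z):=J_h(H_{m,h}-z)^{-1}\one_{\Omega_h}J_h^*,\qquad R(z):=(A_m-z)^{-1}\one_\Omega .
\]

\begin{thm}\label{thm-main}
Assume that $n\in\{2,3\}$ or that \eqref{generic} holds. Then for all $m\in\RR$, $r>0$ and $z\in\CC\setminus\RR$,
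\[
\lim_{h\to0}\|R_h(z)-R(z)\|=0 .
\]
\end{thm}

We first draw the consequences, under the same assumption. Let $E_j(T)$ denote the $j$-th eigenvalue of a non-negative operator $T$, counted with multiplicity.

\begin{cor}\label{cor-ev}
Let $I\subset\RR$ be a bounded interval whose endpoints are not eigenvalues of $A_m$. Then the spectral projector of $H_{m,h}$ for $I$, transported by $J_h$, converges in norm to that of $A_m$. In particular, $E_j(H_{m,h}^2)\to E_j(A_m^2)$ for every $j\in\NN$.
\end{cor}

\begin{proof}
These are Riesz projectors of the compact normal operators $R_h(z)$ and $R(z)$, taken along a fixed contour.
\end{proof}

\begin{cor}
Let $\cA_j$ be continuous Hermitian matrix functions on $\RR^n$, and let $U_j=I+\rmi h\cA_j+o(h)$, locally uniformly, be unitary link variables. Assume that all of them commute with $\alpha_1,\dots,\alpha_n,\beta$. Then Theorem~\ref{thm-main} and Corollary~\ref{cor-ev} remain true with $S_j$ replaced by $U_jS_j$ and $A_m$ replaced by $A_m+\alpha\cdot\cA$.
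\end{cor}

\begin{proof}
The replacement adds to $H_{m,h}$ the compression of
\[
\frac\beta{2h}\sum_j\Big((B_j-r)(U_j-I)S_j-(B_j+r)S_j^{-1}(U_j^*-I)\Big).
\]
Transported by $J_h$, these compressions are uniformly bounded operators $V_h$ that converge strongly to $V=\one_\Omega\,\alpha\cdot\cA$. As $R(z)$ is compact, $V_hR_h(z)\to VR(z)$ in norm. The operator $I+VR(z)$ is invertible, so the perturbed resolvents $R_h(z)(I+V_hR_h(z))^{-1}$ converge in norm.
\end{proof}

\begin{cor}
Let $N=2^{\lfloor(n+1)/2\rfloor}$, let $\Sigma$ be connected, and let $\cD_\Sigma$ be the Dirac operator of $\Sigma$ for the induced metric and spin structure. Then
\[
\lim_{m\to-\infty}\ \lim_{h\to0}E_j(H_{m,h}^2)=E_j(\cD_\Sigma^2)\quad\text{for every } j\in\NN .
\]
\end{cor}

\begin{proof}
By \cite{MOP20} one has $E_j(A_m^2)\to E_j(\cD_\Sigma^2)$ as $m\to-\infty$. Combine this with Corollary~\ref{cor-ev}.
\end{proof}

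\subsection{Quadratic form for the square}

The part of $Q_h$ containing the $B_j$ is skew-adjoint. Therefore
\[
\cE_h(u):=\Re\langle u,Q_hu\rangle=\frac r{2h}\sum_j\|S_ju-u\|^2 .
\]
For $u$ supported in $\Omega_h$ this gives
\[
\|H_{m,h}u\|^2=\|H_{0,h}u\|^2+m^2\|u\|^2+2m\,\cE_h(u),
\]
which is the lattice counterpart of the formula for the square in \cite{HOP18}. Setting $\|u\|_h^2:=\|u\|^2+\|H_{0,h}u\|^2$, we also have
\begin{equation}\label{energy}
\cE_h(u)\le\|u\|\,\|H_{0,h}u\|\le\|u\|_h^2 .
\end{equation}
On the whole lattice, $Q_h$ has the symbol $h^{-1}q(h\xi)$, where
\[
q(k)=\sum_j\big(\rmi B_j\sin k_j+r(1-\cos k_j)\big).
\]
By anticommutation the square is scalar:
\begin{equation}\label{square}
q(k)^*q(k)=D(k)I,\qquad D(k):=\sum_j\sin^2k_j+r^2\Big(\sum_j(1-\cos k_j)\Big)^2 .
\end{equation}
The function $D$ vanishes only on $2\pi\ZZ^n$, and $D(k)=|k|^2+O(|k|^4)$. Hence $D(k)\ge c|k|_*^2$.

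\subsection{First estimates}

\begin{prop}\label{prop-est}
There are $C,\rho_0>0$ such that, for all $u$ supported in $\Omega_h$,
\begin{align}
\|u(\cdot+y)-u\|^2&\le C|y|\,\|u\|_h^2 &&\text{for } y\in h\ZZ^n,\ |y|\le1,\label{transl}\\
\|\one_{\{d\le\rho\}}u\|^2&\le C\rho\,\|u\|_h^2 &&\text{for } h\le\rho\le\rho_0.\label{layer}
\end{align}
If $h\to0$ along a sequence and $\|u_h\|_h$ is bounded, then $(J_hu_h)$ is precompact in $L^2(\RR^n,\CC^N)$.
\end{prop}

\begin{proof}
Write $Q_hu=f+g$ with $f=\beta H_{0,h}u$. Then $g$ is supported in the set $\Gamma_h$ of sites outside $\Omega$ that have a neighbor in $\Omega$. Since $u=0$ on $\Gamma_h$, \eqref{energy} gives
\[
h\|g\|^2\le Ch^{-1}\sum_j\|S_ju-u\|^2\le C\|u\|_h^2 .
\]
As $\Sigma$ is smooth and compact, a cube of $M^n$ sites contains at most $CM^{n-1}$ points of $\Gamma_h$. Let $K_M$ be the average over such a cube. By the Cauchy--Schwarz inequality, $\|K_Mg\|^2\le CM^{-1}\|g\|^2$. Given $\lambda>0$, take $M=\lceil(2\sqrt n\,\lambda h)^{-1}\rceil$. The symbol of $K_M$ then has modulus at least $\frac12$ for $|\xi|\le\lambda$. Hence, integrating within $[-\pi/h,\pi/h]^n$,
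\begin{equation}\label{lowfreq}
\int_{|\xi|\le\lambda}|\widehat g|^2\,\dd\xi\le C\lambda h\|g\|^2\le C\lambda\|u\|_h^2 .
\end{equation}
By \eqref{square} one has $|\xi|^2|\widehat u|^2\le C(|\widehat f|^2+|\widehat g|^2)$, so
\[
\|u(\cdot+y)-u\|^2\le C\int\min\big(|y|^2,|\xi|^{-2}\big)\big(|\widehat f|^2+|\widehat g|^2\big)\dd\xi .
\]
The term with $f$ is at most $C|y|^2\|f\|^2$. For the term with $g$, apply \eqref{lowfreq} with $\lambda=2^l/|y|$, $l\ge0$, and sum over the dyadic shells. This proves \eqref{transl}.

Cover $\Sigma$ by finitely many patches, on each of which some $e_j$ is uniformly transversal. Over each patch, a translation by a vector of $h\ZZ e_j$ of length at most $C\rho$ moves $\{0<d\le\rho\}$ out of $\Omega$. Thus \eqref{layer} follows from \eqref{transl}.

Finally, for $0\le t\le h$ one has $\|J_hu(\cdot+te_j)-J_hu\|^2=\frac th\|S_ju-u\|^2$. So \eqref{transl} extends to $J_hu$ and all $y\in\RR^n$ with $|y|\le1$, and the Kolmogorov--Riesz theorem applies.
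\end{proof}

\section{The transversal problem}\label{sec-1d}

For $\kappa\in\RR^n$ and a function $\varphi$ of one variable, put
\begin{multline*}
(L_\kappa\varphi)(t):=\frac12\sum_j\Big(B_j\big(\varphi(t+\kappa_j)-\varphi(t-\kappa_j)\big)\\
+r\big(2\varphi(t)-\varphi(t+\kappa_j)-\varphi(t-\kappa_j)\big)\Big).
\end{multline*}
This is the action of $hQ_h$ on functions of $t=\kappa\cdot x/h$. We look for solutions of $L_\kappa\varphi=0$ on the positive half-line that vanish on the negative one.

\subsection{Rational directions}

\begin{lem}\label{lem-chain}
Let $a\in\ZZ^n$ have greatest common divisor $1$, and let $v\in\CC^N$ satisfy $(B\cdot a)v=-|a|v$. Then there is $u:\ZZ\to\CC^N$ such that $u(t)=0$ for $t<0$, $L_au(t)=0$ for $t\ge0$, and $u(t)\to v$ exponentially as $t\to+\infty$. It satisfies
\begin{equation}\label{chain-id}
r\sum_j\sum_{t\in\ZZ}|u(t+a_j)-u(t)|^2=|a|\,|v|^2,\qquad \sum_{t\in\ZZ}L_au(t)=-|a|v .
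\end{equation}
\end{lem}

\begin{proof}
On generating functions $U(z)=\sum_{t\ge0}u(t)z^t$, the operator $L_a$ acts as multiplication by
\[
p(z)=\frac12\sum_j\Big(B_j(z^{-a_j}-z^{a_j})+r(2-z^{a_j}-z^{-a_j})\Big).
\]
Near $z=1$ one has $p(z)=(1-z)B\cdot a+O((1-z)^2)$. As in \eqref{square},
\[
p(1/z)p(z)=D_a(z)I,\qquad \det p=D_a^{N/2},\qquad D_a(e^{\rmi k})=D(ka).
\]
On the unit circle $D_a$ is non-negative, and its only zero is a double one at $z=1$. By the Fej\'er--Riesz theorem, $D_a(z)=\delta(z)\delta(1/z)$ with a real polynomial $\delta$ whose only zero in $|z|\le1$ is a simple one at $z=1$.

\emph{Step 1: the space of limits.} Choose $\rho<1$ such that $D_a\ne0$ for $\rho\le|z|<1$. The winding number of $D_a$ on $|z|=\rho$ is $-1$. A block Toeplitz operator with continuous invertible symbol is Fredholm, and its index is minus the winding number of the determinant \cite{BS06}. So the Toeplitz operator with symbol $p(\rho z)$ has a kernel of dimension at least $N/2$.

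An element of this kernel is a function $U$, analytic in $|z|<\rho$, such that $V:=pU$ is a polynomial in $1/z$ without constant term. Then $U=p(1/z)V/D_a$ is rational. Since $p(1)=0$, its only possible pole in $|z|\le1$ is a simple one at $z=1$. Thus the corresponding sequence $u$ solves the half-line problem and tends exponentially to some $v\in\CC^N$. Let $W$ be the space of these limits.

Telescoping the sums $\sum_tL_au$ and $\sum_t\Re\langle u,L_au\rangle=0$, we find
\begin{equation}\label{flux}
V(1)=(B\cdot a)v,\qquad r\sum_j\sum_t|u(t+a_j)-u(t)|^2=-\langle v,(B\cdot a)v\rangle .
\end{equation}
The left-hand side of the second identity is positive unless $u=0$. Hence $u\mapsto v$ is injective, and the form of $B\cdot a$ is negative definite on $W$. It follows that $\dim W=N/2$.

\emph{Step 2: two bilinear identities.} Every non-empty product of distinct $B_j$ is traceless, because it anticommutes with one of its factors or with $\beta$. So the representations $B_j$ and $-B_j^{\mathsf T}$ of the Clifford algebra have the same character, and there is an invertible matrix $G$ with $B_j^{\mathsf T}G=-GB_j$. This means that $p(z)^{\mathsf T}G=Gp(1/z)$.

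Take two solutions $U,U'$, with corresponding $V,V'$ and limits $v,v'$. Since the square is scalar, $V^{\mathsf T}GV'=D_a\,U^{\mathsf T}GU'$, that is,
\[
\delta(z)\,U(z)^{\mathsf T}GU'(z)=\frac{V(z)^{\mathsf T}GV'(z)}{\delta(1/z)} .
\]
In $|z|\le1$, the left-hand side has at most a simple pole at $z=1$, with residue $\delta'(1)v^{\mathsf T}Gv'$. The right-hand side has no poles in $|z|>1$ and is $O(z^{-2})$ at infinity. So the residue vanishes:
\begin{equation}\label{iso1}
v^{\mathsf T}Gv'=0 .
\end{equation}
Next, the relation $p(1/z)^{\mathsf T}G=Gp(z)$ gives
\[
U(1/z)^{\mathsf T}GV'(z)=V(1/z)^{\mathsf T}GU'(z).
\]
In $|z|\ge1$, the left-hand side has at most a simple pole at $z=1$, with residue $v^{\mathsf T}GV'(1)$, and it vanishes at infinity. The right-hand side has no poles in $|z|<1$ and vanishes at $z=0$. So this function is a multiple of $(z-1)^{-1}$ that vanishes at $0$, and by \eqref{flux}
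\begin{equation}\label{iso2}
v^{\mathsf T}G(B\cdot a)v'=0 .
\end{equation}

\emph{Step 3: conclusion.} The space $\{w:\ v^{\mathsf T}Gw=0\text{ for all }v\in W\}$ has dimension $N/2$. By \eqref{iso1} it equals $W$. By \eqref{iso2} it contains $(B\cdot a)W$. Thus $W$ is an invariant subspace of dimension $N/2$ on which $B\cdot a$ is negative, so $W=\ker(B\cdot a+|a|)$. Now \eqref{chain-id} follows from \eqref{flux}.
\end{proof}

\subsection{Irrational directions}

The rate of decay in Lemma~\ref{lem-chain} depends on $a$, but the identities \eqref{chain-id} are uniform after rescaling. This is enough to reach all directions. We write $\one_+$ for the indicator function of $(0,\infty)$.

\begin{lem}\label{lem-irr}
Let $\kappa$ be an irrational unit vector, and let $v=\Pi(\kappa)v$. Then there is $\vartheta\in L^2_{\rm loc}(\RR,\CC^N)$, vanishing for $t<0$, such that
\[
L_\kappa(\one_+v+\vartheta)=0\ \text{ a.e. on }(0,\infty),\qquad \lim_{T\to\infty}\frac1T\int_0^T|\vartheta|^2\,\dd t=0 .
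\]
\end{lem}

\begin{proof}
Choose $a^l\in\ZZ^n$ as in Lemma~\ref{lem-chain} with $\kappa^l:=a^l/|a^l|\to\kappa$. Let $u^l$ be the solution with limit $v^l:=\Pi(\kappa^l)v$, and put $\varphi^l(t):=u^l(\lfloor|a^l|t\rfloor)$. Then $L_{\kappa^l}\varphi^l$ is supported in $[-1,0]$, and \eqref{chain-id} becomes
\[
r\sum_j\|\varphi^l(\cdot+\kappa^l_j)-\varphi^l\|^2_{L^2(\RR)}=|v^l|^2,\qquad \int_\RR L_{\kappa^l}\varphi^l\,\dd t=-v^l .
\]
Fix $j$ with $\kappa_j\ne0$. As $\varphi^l=0$ for $t<0$, summing differences with step $|\kappa_j^l|$ shows that $(\varphi^l)$ is bounded in $L^2_{\rm loc}$. Let $\varphi$ be a weak limit point and set $\vartheta:=\varphi-\one_+v$. Then $L_\kappa\varphi$ is supported in $[-1,0]$ and has integral $-v$, and $\vartheta(\cdot+\kappa_j)-\vartheta\in L^2(\RR)$. Since $\int L_\kappa(\one_+v)\,\dd t=(B\cdot\kappa)v=-v$, the function $g:=L_\kappa\vartheta$ satisfies
\[
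g\in L^2(\RR),\qquad \operatorname{supp}g\subset[-1,1],\qquad \widehat g(0)=0 .
\]

For $M\in\NN$ let $\vartheta_M:=\vartheta(\cdot+M\kappa_j)-\vartheta\in L^2(\RR)$. The symbol of $L_\kappa$ is $q(k\kappa)$, and $|k\kappa|_*>0$ for $k\ne0$ because $\kappa$ is irrational. Using $\vartheta=0$ for $t<0$, and then \eqref{square}, we obtain
\begin{equation}\label{sublin}
\frac1M\int_0^{M|\kappa_j|}|\vartheta|^2\,\dd t\le\frac{\|\vartheta_M\|^2}M\le\frac CM\int_\RR\min\big(M^2,|k\kappa|_*^{-2}\big)|\widehat g(k)|^2\,\dd k .
\end{equation}
Split the last integral over the intervals $I_l=[l-\frac12,l+\frac12]$, $l\in\ZZ$. On $I_0$ we have $|k\kappa|_*=|k|$ and $|\widehat g(k)|\le C|k|$, so $I_0$ contributes $O(1/M)$. For $l\neq0$ put
\[
b_l(M):=\frac1M\int_{I_l}\min\big(M^2,|k\kappa|_*^{-2}\big)\dd k .
\]
Then $b_l(M)\to0$ as $M\to\infty$, since $|k\kappa|_*$ has a positive minimum on $I_l$. Moreover $b_l(M)\le4$. This is clear if the minimum is at least $1$. Otherwise the nearest point of $2\pi\ZZ^n$ is the same for all $k\in I_l$, so $|k\kappa|_*\ge|k-k_l|$ for some $k_l\in\RR$, and $\int_\RR\min(M^2,k^{-2})\,\dd k=4M$. Finally,
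\[
\sum_l\sup_{I_l}|\widehat g|^2\le C\|\widehat g\|_{H^1(\RR)}^2<\infty .
\]
By dominated convergence, the right-hand side of \eqref{sublin} tends to zero.
\end{proof}

For a unit vector $\kappa$ and a matrix function $\theta$ vanishing for $t<0$, define the residual
\[
X_\kappa[\theta]:=\one_+\,L_\kappa(\one_+I+\theta)\,\Pi(\kappa).
\]

\begin{cor}\label{cor-corr}
Let $\kappa$ be an irrational unit vector and $\varepsilon>0$. For every sufficiently large $T$ there is $\theta\in C_c^\infty\big((0,T-1),\CC^{N\times N}\big)$ with
\begin{equation}\label{resid}
T\,\|X_\kappa[\theta]\|^2_{L^2(\RR)}<\varepsilon^2 .
\end{equation}
For fixed $T$ and $\theta$, the set of unit vectors $\kappa$ satisfying \eqref{resid} is open.
\end{cor}

\begin{proof}
Applying Lemma~\ref{lem-irr} to the columns of $\Pi(\kappa)$, we get a matrix function $\vartheta$ with $X_\kappa[\vartheta]=0$ and $\int_0^T|\vartheta|^2\dd t=o(T)$. Let $T\ge8$, and let $\chi$ be a $4/T$-Lipschitz function equal to $1$ for $t\le T/4$ and to $0$ for $t\ge T/2$. Since $L_\kappa(\one_+I)=0$ for $t>1$, we have $X_\kappa[\chi\vartheta]=\one_+[L_\kappa,\chi]\vartheta\,\Pi(\kappa)$. Hence
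\[
T\|X_\kappa[\chi\vartheta]\|^2\le\frac CT\int_0^T|\vartheta|^2\,\dd t\to0 .
\]
As $L_\kappa$ is bounded in $L^2(\RR)$, we may approximate $\chi\vartheta$ by an element of $C_c^\infty((0,T-1))$. Openness follows from the continuity of translations in $L^2$.
\end{proof}

\section{The continuum limit}\label{sec-lim}

\subsection{Reduction to a statement on limits}

Theorem~\ref{thm-main} is a consequence of the following assertion.

\begin{prop}\label{prop-lim}
Assume that $n\in\{2,3\}$ or that \eqref{generic} holds. Let $h\to0$ along a sequence, and let $u_h$ be supported in $\Omega_h$. Suppose that $J_hu_h\to u$ strongly and $J_hH_{0,h}u_h\rightharpoonup F$ weakly in $L^2(\RR^n,\CC^N)$. Then $u\in\dom A_0$ and $A_0u=F$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If the theorem fails, there are a sequence $h\to0$ and unit vectors $f_h\rightharpoonup f$ such that $\|R_h(z)f_h-R(z)f_h\|\ge c$. Put $u_h:=(H_{m,h}-z)^{-1}\one_{\Omega_h}J_h^*f_h$. The norms $\|u_h\|_h$ are bounded, so by Proposition~\ref{prop-est} we may assume that $J_hu_h\to u$. Then $J_hH_{0,h}u_h\rightharpoonup\one_\Omega f+(z-m\beta)u$, and Proposition~\ref{prop-lim} gives $u=R(z)f$. As $R(z)$ is compact, $R(z)f_h\to R(z)f$ as well, a contradiction.
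\end{proof}

In the setting of Proposition~\ref{prop-lim} the norms $\|u_h\|_h$ are bounded, and $u$ and $F$ vanish outside $\Omega$. Since $A_0$ is self-adjoint, it suffices to show that
\begin{equation}\label{weak}
\langle u,A_0\psi\rangle=\langle F,\psi\rangle\quad\text{for all }\psi\in\dom A_0\cap C^\infty(\overline\Omega).
\end{equation}
We do this under \eqref{generic} in Subsections~\ref{ss-tub} and~\ref{ss-test}, and for $n=2,3$ in Subsection~\ref{ss-low}.

\subsection{Lattice points in tubular neighborhoods}\label{ss-tub}

Let $\rho_0$ be so small that $\pi$ is smooth on $\{|d|<\rho_0\}$. On $\Sigma\times\RR$ consider the measures
\[
\mu_h:=h^{n-1}\sum_{x\in Z_h,\ |d(x)|<\rho_0}\delta_{(\pi(x),\,d(x)/h)} .
\]

\begin{lem}\label{lem-equi}
Under \eqref{generic}, $\mu_h$ converges vaguely to $\sigma\otimes\dd t$ as $h\to0$.
\end{lem}

\begin{proof}
Compare each site $x$ with its cube $x+[0,h)^n$, and compute volumes in the coordinates $(\pi,d)$. This shows that the $\mu_h$ are locally bounded, and that each vague limit point $\mu$ satisfies
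\begin{equation}\label{count}
\big|\mu(Y\times[t_1,t_2])-(t_2-t_1)\sigma(Y)\big|\le C\sigma(Y)
\end{equation}
for all Borel sets $Y\subset\Sigma$ and all $t_1<t_2$. Hence $\mu$ disintegrates as $\sigma(\dd s)\mu_s(\dd t)$ with Radon measures $\mu_s$.

The substitution $x\mapsto x+he_j$ changes $(\pi(x),d(x)/h)$ by $(0,\kappa_j(\pi(x)))+O(h)$. So, for almost every $s$, the measure $\mu_s$ is invariant under the translations by $\kappa_1(s),\dots,\kappa_n(s)$. If $\kappa(s)$ is irrational, these generate a dense subgroup of $\RR$, and $\mu_s$ is a multiple of the Lebesgue measure. Letting $t_2-t_1\to\infty$ in \eqref{count} shows that the factor is $1$.
\end{proof}

\subsection{Test functions}\label{ss-test}

\begin{proof}[Proof of Proposition~\ref{prop-lim} under \eqref{generic}]
Fix $\psi$ as in \eqref{weak} and $\varepsilon>0$. The boundary condition reads $\psi(s)=\Pi(\kappa(s))\psi(s)$ for $s\in\Sigma$.

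\emph{Step 1: the boundary layer profile.} For $T\in\NN$, let $Y_T$ be the set of $s\in\Sigma$ for which \eqref{resid} holds with $\kappa=\kappa(s)$ and some $\theta\in C_c^\infty((0,T-1))$. By Corollary~\ref{cor-corr} the set $Y_T$ is open, and almost every $s$ lies in $Y_T$ for all large $T$. So we can fix $T$ and a compact set $Y\subset Y_T$ with $\sigma(\Sigma\setminus Y)<\varepsilon^2$.

Choose a smooth partition of unity $\chi_0,\dots,\chi_l$ on $\Sigma$ and functions $\theta_1,\dots,\theta_l\in C_c^\infty((0,T-1))$ as follows. The function $\chi_0$ vanishes on $Y$. For $i\ge1$, the function $\theta_i$ satisfies \eqref{resid} with $\kappa=\kappa(s)$ for all $s\in\operatorname{supp}\chi_i$. Put
\[
\theta(s,t):=\sum_{i\ge1}\chi_i(s)\theta_i(t),\qquad X(s,\cdot):=X_{\kappa(s)}[\theta(s,\cdot)]=X'(s,\cdot)+X''(s,\cdot),
\]
where $X'=\sum_{i\ge1}\chi_iX_{\kappa(s)}[\theta_i]$ and $X''=\chi_0X_{\kappa(s)}[0]$. Then $X'$ is supported in $0\le t\le T$, $X''$ is supported in $0\le t\le1$, and
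\begin{equation}\label{small}
T\iint|X'|^2\,\dd\sigma\,\dd t\le C\varepsilon^2,\qquad \iint|X''|^2\,\dd\sigma\,\dd t\le C\varepsilon^2,
\end{equation}
with $C$ independent of $\varepsilon$ and $T$. Both functions are bounded, and they are continuous outside the compact $\sigma\otimes\dd t$-null set
\[
\mathcal N:=\{(s,t):\ t=0\text{ or }t=|\kappa_j(s)|\text{ for some }j\}.
\]

\emph{Step 2: the test function.} For small $h$ and $x\in\Omega_h$ put
\[
\Psi_h(x):=\psi(x)+\theta\big(\pi(x),d(x)/h\big)\psi(\pi(x)),
\]
where the second term is zero for $d(x)\ge(T-1)h$. Set $\Psi_h=0$ outside $\Omega_h$. Clearly $J_h\Psi_h\to\one_\Omega\psi$ in $L^2$. The $O(\cdot)$ terms below may depend on $\psi$, $T$ and $\theta$.

If $d(x)>Th$, then $\Psi_h=\psi$ at $x$ and at its neighbors, so
\begin{equation}\label{bulk}
H_{0,h}\Psi_h(x)=A_0\psi(x)+O(h).
\end{equation}
Now let $0<d(x)\le Th$, and write $s=\pi(x)$, $t=d(x)/h$. Then
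\[
\pi(x\pm he_j)=s+O(h),\qquad d(x\pm he_j)/h=t\pm\kappa_j(s)+O(h).
\]
Let $\mathcal N_h$ be the set of such sites with $\big|t-|\kappa_j(s)|\big|\le Ch$ for some $j$, where $C$ is large enough. Outside $\mathcal N_h$, the point $x\pm he_j$ lies in $\Omega$ exactly when $t\pm\kappa_j(s)>0$, so
\[
\Psi_h(x\pm he_j)=\big(\one_+I+\theta(s,\cdot)\big)\big(t\pm\kappa_j(s)\big)\,\psi(s)+O(h).
\]
Using the boundary condition for $\psi$, we obtain
\begin{equation}\label{bdry}
hH_{0,h}\Psi_h(x)=\beta X(s,t)\psi(s)+O(h)+O(1)\one_{\mathcal N_h}(x).
\end{equation}
By Lemma~\ref{lem-equi}, $h^{n-1}\#\mathcal N_h\to0$.

\emph{Step 3: passage to the limit.} We insert \eqref{bulk} and \eqref{bdry} into the identity $\langle H_{0,h}u_h,\Psi_h\rangle=\langle u_h,H_{0,h}\Psi_h\rangle$. The left-hand side tends to $\langle F,\psi\rangle$. On the right, the sites with $d>Th$ contribute $\langle u,A_0\psi\rangle+o(1)$. For the other sites, \eqref{layer} gives
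\[
h^{n-1}\sum_{0<d(x)\le\tau h}|u_h(x)|^2\le C\tau\qquad\text{for }\tau=1\text{ and }\tau=T,
\]
with $C$ independent of $T$. By the Cauchy--Schwarz inequality, the two error terms in \eqref{bdry} contribute $o(1)$, and the main term contributes at most
\[
C\|\psi\|_\infty\bigg(\Big(T\int|X'|^2\,\dd\mu_h\Big)^{1/2}+\Big(\int|X''|^2\,\dd\mu_h\Big)^{1/2}\bigg).
\]
By Lemma~\ref{lem-equi}, these integrals converge to the ones in \eqref{small}. Hence
\[
|\langle F,\psi\rangle-\langle u,A_0\psi\rangle|\le C\varepsilon\|\psi\|_\infty .
\]
As $\varepsilon$ is arbitrary, \eqref{weak} follows.
\end{proof}

\subsection{Dimensions two and three}\label{ss-low}

In these dimensions the irreducible representations of the $B_j$ are two-dimensional. The lattice analog of the flux identity \eqref{iso2}, together with the sign of the Wilson term, then determines the boundary condition without any information on the staircase.

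\begin{proof}[Proof of Proposition~\ref{prop-lim} for $n=2,3$]
Testing with elements of $C_c^\infty(\Omega)$ shows that $B\cdot\nabla u=\beta F$ in $\Omega$.

\emph{Step 1: the trace.} Take $w\in H^1_{\rm loc}(\RR^n)$ with $B\cdot\nabla w=\beta F$. Then $u-w$ is harmonic in $\Omega$. By \eqref{layer}, $\int_{0<d<\rho}|u|^2\,\dd x\le C\rho$. So the $L^2$ norms of $u-w$ on the surfaces $\{d=\rho\}$ are bounded along some sequence $\rho\to0$. The Poisson kernels of the domains $\{d>\rho\}$ at a fixed point are uniformly bounded, hence $|u-w|^2$ has a harmonic majorant. By the theory of harmonic Hardy spaces \cite[Ch.~I]{St72}, the restrictions of $u-w$ to $\{d=\rho\}$ converge in $L^2(\Sigma)$ as $\rho\to0$. The same is then true for $u$. We denote the limit again by $u$. Applying the divergence theorem on $\{d>\rho\}$ and letting $\rho\to0$ justifies all integrations by parts below.

\emph{Step 2: two fluxes.} The space $\CC^N$ is an orthogonal sum of two-dimensional subspaces that are invariant under all $B_j$, and hence under $Q_h$. We work in one of them, where the $B_j$ are traceless. The form $\omega(v,v'):=\det(v,v')$ is alternating, and the forms $\omega(v,B_jv')$ are symmetric.

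Let $\eta\in C_c^\infty(\RR^n)$ with $\eta\ge0$, and put $\eta_j:=(S_j\eta-\eta)/h$. Summation by parts gives
\begin{align*}
\sum_x\eta\,\omega(u_h,Q_hu_h)&=-\frac12\sum_{x,j}\eta_j\,\omega\big(u_h,(B_j-r)S_ju_h\big),\\
\sum_x\eta\,\Re\langle u_h,Q_hu_h\rangle&=-\frac12\sum_{x,j}\eta_j\,\Re\big\langle u_h,B_jS_ju_h-r(S_ju_h-u_h)\big\rangle\\
&\quad+\frac r{2h}\sum_{x,j}(S_j\eta)\,|S_ju_h-u_h|^2 .
\end{align*}
Multiply by $h^n$ and let $h\to0$. Only the sites of $\Omega_h$ contribute to the left-hand sides, and there $Q_hu_h=\beta H_{0,h}u_h$ converges weakly to $B\cdot\nabla u$. Both $u_h$ and $S_ju_h$ converge strongly to $u$. Since $\omega(u,u)=0$ and the last sum is non-negative, we obtain
\[
\int_\Omega\sum_j\partial_j\big(\eta\,\omega(u,B_ju)\big)\dd x=0,\qquad
\int_\Omega\sum_j\partial_j\big(\eta\,\langle u,B_ju\rangle\big)\dd x\ge0 .
\]
As $\eta$ is arbitrary,
\[
\omega\big(u,(B\cdot\nu)u\big)=0\quad\text{and}\quad\langle u,(B\cdot\nu)u\rangle\ge0\quad\text{a.e. on }\Sigma .
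\]
Let $u_\pm\in\CC$ be the components of $u$ in an orthonormal eigenbasis of $B\cdot\nu$ for the eigenvalues $\pm1$. The two relations read $u_+u_-=0$ and $|u_+|\ge|u_-|$. Therefore $u_-=0$.

\emph{Step 3: conclusion.} We have shown that $(B\cdot\nu)u=u$ almost everywhere on $\Sigma$. For $\psi$ as in \eqref{weak},
\[
\langle u,A_0\psi\rangle-\langle F,\psi\rangle=\int_\Sigma\langle u,\beta(B\cdot\nu)\psi\rangle\,\dd\sigma=\int_\Sigma\langle u,\beta\psi\rangle\,\dd\sigma=0,
\]
because $\beta$ exchanges the two eigenspaces of $B\cdot\nu$. This proves \eqref{weak}.
\end{proof}

\end{document}
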